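\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Initial Data for Multiple Black Holes with Arbitrarily Large Boosts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth, asymptotically flat vacuum data for any number of moving,
spinning black holes, under a separation condition which does not depend on
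their Lorentz factors. It is enough that the Newtonian potential at each hole,
computed from the energies $E=\gamma M$ of the others, lie below an absolute
constant. Each hole sits in an exact Kerr region, and near its horizon the data
have exactly the boosted Kerr-Schild form. Elsewhere they are a superposition of
single-hole data with a correction of first order in the potential. The main
step is an explicit slicing of the boosted Kerr metric on which the 3-metric,
its first derivatives and the extrinsic curvature obey weak-field bounds
uniformly in $\gamma$. As the speeds tend to that of light at fixed energies and
positions, the exterior data converge to data for several Aichelburg-Sexl waves
with arbitrary directions.
\end{abstract}

\maketitle

\section{Introduction}

A vacuum spacetime is determined by a 3-metric $g_{ij}$ and an extrinsic
curvature $K_{ij}$ which satisfy the constraints
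\begin{equation}
{}^{(3)}\!R+(\tr K)^2-K_{ij}K^{ij}=0,\qquad D^jK_{ij}-\partial_i\tr K=0
\label{con}
\end{equation}
(we use geometric units). To describe several moving black holes, Matzner, Huq
and Shoemaker \cite{MHS} proposed adding the data of individual boosted
Kerr-Schild holes, and then restoring Eq.~(\ref{con}) with York's conformal
factor and vector potential \cite{York}. They argued from the fall-off of the
sources that the correction should be small when the holes are far apart, but
gave no existence proof. Their scheme and its descendants have since been solved
numerically \cite{Bonning,Lovelace}.

Existence theorems have come from two directions. On maximal slices the
conformal method gives data with apparent horizon boundaries \cite{Maxwell}, but
it does not make the holes Kerr. The gluing method of Corvino and Schoen
\cite{CS} does preserve exact Kerr regions. It was applied to many holes by
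Chru\'sciel and Delay \cite{CD}, to $N$ arbitrary bodies by Chru\'sciel, Corvino
and Isenberg \cite{CCI}, and to small holes in a given background by Hintz
\cite{Hintz}. Time-symmetric data with infinitely many localized pieces appear
in \cite{ACP}. Mao, Oh and Tao \cite{MOT} based gluing on explicit flat-space
solution operators, and Shen and Wan \cite{SW} used that method to set data for
collapsing bodies with prescribed energies, momenta and spins.

Where these gluing results allow motion, the velocities are chosen first, and
the bodies are then placed far enough apart. How far depends on the velocities.
There is a reason for this. The methods need the single-hole metric to be nearly
flat in the gluing region in a norm at least as strong as $H^s$, $s>3/2$. But as
$\gamma\to\infty$ with $E=\gamma M$ fixed, the field becomes the impulsive wave
of Aichelburg and Sexl \cite{AS}, which reaches to infinity and does not have
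that much regularity. This is the regime of high-energy collisions, which have
been studied through asymptotic expansions \cite{DEath}, through trapped
surfaces in the limiting geometry \cite{EG}, and numerically at moderate
$\gamma$ \cite{Shibata,Ruchlin,ZPS}.

Here we remove the dependence on the boosts. Let the holes have energies
$E_I=\gamma_IM_I$ and separations $r_{IJ}$. We prove that data with an exact
Kerr-Schild region around each horizon exist whenever all the potentials
\begin{equation}
U_I=\sum_{J\ne I}\frac{E_J}{r_{IJ}}
\label{U}
\end{equation}
are below an absolute constant. The same constant serves for all velocities,
spins, mass ratios and numbers of holes. For a binary, a separation of a fixed
multiple of $E_1+E_2$ is thus enough at every speed below that of light. We know
of no earlier construction with exact Kerr regions that is uniform in the boost.

We keep the plan of \cite{MHS}, which is to superpose and then correct, and we
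change both steps. Sections II--IV replace the Kerr-Schild slice, away from the
horizon, by one which stays nearly flat at any boost. Section V states the main
theorem and solves the constraints using only one derivative of the metric.
Section VI treats the limit $\gamma\to\infty$, and Section VII gives a lapse and
shift.

Two numbers are fixed throughout: $k\ge3$, which sets the size of the
Kerr-Schild regions, and an exponent $p$ with $3<p<\infty$. One may take $k=3$
and $p=4$. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $k$
and $p$. Norms of tensors are Euclidean norms of their components. The function
$\chi$ is a smooth cutoff with $0\le\chi\le1$, equal to $1$ on $[0,1]$ and
supported in $[0,2)$.

\section{Kerr-Schild Form of a Moving Black Hole}

In rest-frame coordinates $X^\alpha=(T,X)$, the Kerr metric of mass $M$ and
specific angular momentum vector $a$, $|a|\le M$, is \cite{KS}
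\begin{equation}
\bg=\eta+2H\,(dT+l\cdot dX)^2,\qquad
H=\frac{Mr_K^3}{r_K^4+(a\cdot X)^2},\qquad
l=\frac{r_KX+X\times a+(a\cdot X)a/r_K}{r_K^2+|a|^2}.
\end{equation}
Here $r_K^4-(R^2-|a|^2)r_K^2-(a\cdot X)^2=0$ and $R=|X|$. The horizon lies in
$R\le2M$. We excise the spheroid $r_K<M/2$, which is inside it. Put $e=M/R$ and
$\hat X=X/R$. For $0\le e\le1/2$, both $H/e$ and $l$ are smooth functions of
$(\hat X,e,a/M)$, and at $e=0$ they equal $1$ and $\hat X$. Hence
\begin{equation}
\bg=\eta+2e\,(dT+dR)^2+e^2\,\Sigma_{\alpha\beta}(\hat X,e,a/M)\,dX^\alpha dX^\beta
\label{rest}
\end{equation}
with $\Sigma_{\alpha\beta}$ smooth.

Let the hole move with velocity $v$. We use the laboratory time $t$ and the
comoving position $x=x_{\rm lab}-vt$. With
\[
\mu=1/\gamma=\sqrt{1-|v|^2},\quad b=\frac{v}{1+\mu},\quad r=|x|,\quad
n=\frac xr,\quad y=v\cdot x,\quad s=\sqrt{y^2+\mu^2r^2},
\]
the Lorentz transformation reads
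\begin{equation}
\mu T=\mu^2t-y,\qquad \mu X=\mu x+by,\qquad \mu R=s,\qquad
\eta=-\mu^2dt^2+2\,dt\,dy+|dx|^2 .
\label{boost}
\end{equation}
The components of $\eta$ and of its inverse are bounded uniformly in $v$. We
also define
\begin{equation}
\ep=\frac Er,\qquad \sigma=\frac sr,\qquad q=\frac ys,\qquad
\lambda=\frac{\mu r}{s}.
\end{equation}
Then $\mu\le\sigma\le1$ and $R\ge r$, and
\begin{equation}
q^2+\lambda^2=1,\qquad \mu=\lambda\sigma,\qquad e=\ep\sigma\lambda^2,\qquad
\hat X=\lambda n+qb,\qquad q=v\cdot\hat X .
\label{rel}
\end{equation}
In particular $|q|\le|v|<1$. Equation (\ref{rest}) becomes
\begin{equation}
\bg=\eta+\frac{2\ep}{\sigma}\,(\mu^2dt-dy+ds)^2
+\ep^2\lambda^2\,\Sigma_{\alpha\beta}\,(\mu\,dX^\alpha)(\mu\,dX^\beta).
\label{lab}
\end{equation}

The factor $1/\sigma$ is the obstacle to superposition. On the plane $y=0$ it
equals $\gamma$, and for $a=0$ the metric component along $v$ is there
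$1+2\gamma|v|^2E/r$. So the Kerr-Schild field at a second hole in that plane is
weak only if $r_{12}\gg\gamma E$. We now show that this growth can be removed by
changing coordinates.

\section{Coordinates Far from the Hole}

The limiting impulsive wave is known to have coordinates in which its metric is
continuous, and D'Eath studied the structure of the shock at large $\gamma$ by
matched expansions \cite{Penrose,DEath}. The following lemma is an exact
counterpart of those coordinates, valid at every $\gamma$ and with spin. Define
\begin{equation}
G_0(q)=q-2\ln(1+q),\qquad \omega=\ep\sigma(1+q^2),\qquad \Omega=1-\omega .
\end{equation}
The product $r\omega$ depends only on the direction $n$, and is at most $2E$.

\begin{lemma}\label{far}
On $r\ge8E$ there is a smooth function $f_2(x)$, with $|f_2|\lesssim E^2/r$ and
$|\partial f_2|\lesssim E^2/r^2$, such that the substitution
\begin{equation}
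t\to t+EG_0(q)+f_2(x),\qquad x\to\Omega x
\label{sub}
\end{equation}
turns Eq.~(\ref{lab}) into $\eta+\bh$, where $\bh$ is independent of $t$ and
\begin{equation}
|\bh|\lesssim \frac Er,\qquad |\partial\bh|\lesssim\frac{E}{r^2}.
\label{hb}
\end{equation}
For fixed $v$, the quantities $\bh/\ep$ and $f_2/(E\ep)$ are smooth functions of
$(n,\ep)$ up to $\ep=0$.
\end{lemma}

\begin{proof}
Let $\cC$ be the class of expressions
$\Psi(n,q,\lambda,\sigma,\ep,v,b,a/M)$, where $\Psi$ is a smooth function on
Euclidean space which does not depend on the parameters of the hole. All the
arguments are bounded, so each member of $\cC$ is bounded uniformly in those
parameters. Since $\Omega\ge3/4$, the class contains $1/\Omega$ and
$\Sigma_{\alpha\beta}(\hat X,e/\Omega,a/M)$. Below, $\cC$ also stands for an
unspecified member of the class, or for a tensor with such components. Let $\cT$
be the class of one-forms
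$\cC\,dy+\sigma\,\cC\,dt+\sigma\,\cC\cdot dx$.

With $\vartheta=dy-q\sigma\,dr\in\cT$, differentiation gives
\begin{equation}
ds=q\,dy+\lambda^2\sigma\,dr,\qquad r\,d\sigma=q\vartheta,\qquad
\sigma r\,dq=\lambda^2\vartheta,\qquad \sigma r\,d\lambda=-q\lambda\vartheta .
\label{diff}
\end{equation}
These formulas, and the bounds on the arguments, remain true if $y$ is regarded
as a variable independent of $x$ with $|y|\le|v|r$. In that sense
\begin{equation}
r\,\partial_x\cC\subset\cC,\qquad \sigma r\,\partial_y\cC\subset\cC,\qquad
r\,\partial_y(\sigma\cC)\subset\cC .
\label{calc}
\end{equation}
Thus any tensor of the form $\ep\sigma\cC$ satisfies Eq.~(\ref{hb}).

We first make the substitution without $f_2$. It leaves $n,q,\lambda,\sigma$
unchanged and multiplies $r,y,s$ by $\Omega$. Since $G_0'=-(1-q)/(1+q)$,
Eq.~(\ref{diff}) gives
\begin{equation}
E\,dG_0=-\frac\ep\sigma(1-q)^2\vartheta,\qquad
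r\,d\omega=\ep q(3-q^2)\vartheta-\omega\,dr\in\ep\cT,\qquad
d(\Omega y)=dy+\ep\sigma\cT .
\label{dG}
\end{equation}
Write $\approx$ for equality of symmetric tensors modulo
$\ep\sigma\cC+\ep^2\cC\,dy^2$. Note that $\ep^2\cT\cT\approx0$. Using
$\mu^2=\lambda^2\sigma^2$, the three terms of $\eta$ become
\begin{align}
-\mu^2(dt+E\,dG_0)^2&\approx-\mu^2dt^2,\label{a1}\\
2(dt+E\,dG_0)\,d(\Omega y)&\approx2\,dt\,dy-\frac{2\ep}{\sigma}(1-q)^2dy^2
+2\ep q(1-q)^2\,dy\,dr,\label{a2}\\
|\Omega\,dx-n\,r\,d\omega|^2&\approx|dx|^2-2\ep q(3-q^2)\,dy\,dr.\label{a3}
\end{align}
In the second term of Eq.~(\ref{lab}) the prefactor acquires
$1/\Omega=1+\ep\sigma\cC$, and the one-form becomes
\[
\mu^2(dt+E\,dG_0)+\Omega(ds-dy)-\sigma(1-q)\,r\,d\omega=\ell+\ep\sigma\cT,\qquad
\ell=-(1-q)\,dy+\lambda^2\sigma\,dr+\lambda^2\sigma^2dt\in\cT .
\]
So that term is
\begin{equation}
\approx\frac{2\ep}{\sigma}\ell^2\approx\frac{2\ep}{\sigma}(1-q)^2dy^2
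-4\ep(1-q)(1-q^2)\,dy\,dr .
\label{a4}
\end{equation}
By Eq.~(\ref{boost}) the forms $\mu\,dX^\alpha$ lie in $\cT$ after the
substitution. The last term of Eq.~(\ref{lab}), which carries the spin, is
therefore $\approx0$.

Now add Eqs.~(\ref{a1})--(\ref{a4}). The terms in $1/\sigma$ cancel. So does the
$q$ dependence of the mixed term, because
\[
q(1-q)^2-q(3-q^2)-2(1-q)(1-q^2)=-2 .
\]
We have found the exact representation
\begin{equation}
\bg=\eta-4\ep\,dy\,dr+\ep\sigma\cC+\ep^2\Psi\,dy^2,\qquad\Psi\in\cC .
\label{step1}
\end{equation}

Only the last term can violate Eq.~(\ref{hb}). To remove it, set
\begin{equation}
f_2(x)=-\frac12\int_0^{v\cdot x}\ep^2\,\Psi(x,y')\,dy' .
\end{equation}
By Eq.~(\ref{calc}),
\begin{equation}
df_2=-\tfrac12\ep^2\Psi\,dy+\zeta,\qquad
\zeta=\frac{\ep^2}{r}\Big(\int_0^y\cC\,dy'\Big)\cdot dx,\qquad
|\zeta|\lesssim\ep^2,\quad|\partial\zeta|\lesssim\frac{\ep^2}r .
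\label{zeta}
\end{equation}
The bounds on $f_2$ follow. The metric (\ref{step1}) has
$\bg(\partial_t,\cdot)=dy+\sigma\cC$ and $\bg_{tt}=\sigma\cC$. Replacing $t$ by
$t+f_2$ therefore adds to it
\[
2\,\bg(\partial_t,\cdot)\,df_2+\bg_{tt}\,df_2^2
=-\ep^2\Psi\,dy^2+2\,\zeta\,dy+\ep^2\sigma\cC+\sigma\cC\,\zeta+\sigma\cC\,\zeta^2 .
\]
The first term cancels the last term of Eq.~(\ref{step1}). The others satisfy
Eq.~(\ref{hb}), by Eqs.~(\ref{calc}) and (\ref{zeta}). Finally, for fixed $v$
the variables $q,\lambda,\sigma$ are smooth functions of $y/r$, which gives the
last assertion.
\end{proof}

\section{Continuing the Slice through the Horizon}

Behind the hole, where $q$ is near $-|v|$, the shift $EG_0$ is about
$4E\ln\gamma$, while ahead of the hole it is of order $E$. Cutting it off at $r$
of order $E$ would produce an error growing with $\gamma$. We switch it off
gradually instead, over the whole range of $R$.

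\begin{proposition}\label{one}
There is a constant $L_0$, depending only on $k$, such that every boosted Kerr
metric has coordinates $(t,x)$ on $r_K\ge M/2$ with these properties.
\begin{itemize}
\item[(a)] The metric is independent of $t$, and the slices $t={\rm const}$ are
spacelike.
\item[(b)] For $R\le kM$ they are the comoving Kerr-Schild coordinates, up to a
constant added to $t$.
\item[(c)] For $r\ge L_0E$ they are the coordinates of Lemma~\ref{far}, and the
data on a slice satisfy
\begin{equation}
|g-\delta|\lesssim\frac Er,\qquad|\partial g|+|K|\lesssim\frac E{r^2}.
\label{gk}
\end{equation}
\item[(d)] The ADM four-momentum of a slice is $E(1,v)$.
\end{itemize}
\end{proposition}

\begin{proof}
In this proof $(t,x)$ are the Kerr-Schild coordinates of Section II, and the new
ones carry a bar. For a large constant $\kappa\ge100k$ put
\begin{equation}
G=q-2\ln\Gamma,\qquad\Gamma=1+q+\kappa e .
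\end{equation}
We claim that the surface $t=EG$ is spacelike wherever $\kappa e\le100$. In the
rest frame it is $T+v\cdot X-MG=0$. Its normal is
$\nu=dT+(v-M\nabla G)\cdot dX$, with $\nabla=\partial/\partial X$, and
\begin{equation}
\bg^{-1}(\nu,\nu)=-\mu^2-2Mv\cdot\nabla G+|M\nabla G|^2
-2H(1-l\cdot v+Ml\cdot\nabla G)^2 .
\label{nn}
\end{equation}
With $v_\perp=v-q\hat X$ we have
\[
M\nabla G=e\Big(1-\frac2\Gamma\Big)v_\perp+\frac{2\kappa e^2}{\Gamma}\hat X,
\qquad |v_\perp|^2=1-q^2-\mu^2\le(1-q)(\Gamma-\kappa e)\le2\Gamma .
\]
Since also $\kappa e\le\Gamma$, it follows that
\begin{align*}
|M\nabla G|^2&\le e^2(5+8/\Gamma),\\
-2Mv\cdot\nabla G&=-2e|v_\perp|^2+\frac{4e}{\Gamma}\big(|v_\perp|^2-\kappa eq\big)
\le2e(1-q)^2+2e\mu^2-\frac{4\kappa e^2}{\Gamma}.
\end{align*}
In particular $M\nabla G$ is bounded, and its radial part is at most $2e$. Since
$H=e+O(e^2)$ and $l=\hat X+O(e)$, the last term of Eq.~(\ref{nn}) is
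$-2e(1-q)^2+O(e^2)$. The constants here do not depend on $\kappa$. Using
$\Gamma\le102$ we get, with an absolute constant $C_1$,
\[
\bg^{-1}(\nu,\nu)\le-\mu^2(1-2e)-e^2\Big(\frac{4\kappa-8}{102}-C_1\Big).
\]
Fix $\kappa$ so large that the bracket is positive and that $2H<1$ for
$\kappa e\le100$. This proves the claim.

Choose a smooth $\Theta$ with $0\le\Theta'\le1$, $\Theta(z)=z$ for $z\ge-4$ and
$\Theta(z)=-5$ for $z\le-6$. Let $f_{\rm in}=E\,\Theta(G)$. Where
$\kappa e\ge100$, and so for $R\le kM$, we have $G\le1-2\ln100<-6$. There
$t=f_{\rm in}$ is the Kerr-Schild slice $t=-5E$, whose normal
$\nu_0=dT+v\cdot dX$ is timelike everywhere because $H>0$. Where
$\kappa e\le100$, the normal to $t=f_{\rm in}$ is a convex combination of
$\nu_0$ and $\nu$. Both are timelike, and both take the value $1$ on the
timelike vector $\partial_T$, so they lie in the same cone. Hence $t=f_{\rm in}$
is spacelike everywhere.

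For $r\ge\kappa E$ we have $\kappa e\le1$, so $G\ge-1-2\ln3>-4$. By
Eq.~(\ref{rel}),
\[
f_{\rm in}=EG_0-2E\ln\big[1+\kappa\ep\sigma(1-q)\big].
\]
The slice of Lemma~\ref{far} is $t=f_{\rm out}=EG_0+f_2(\bar x)$, where
$x=\Omega(\bar x)\bar x$ and $\partial x/\partial\bar x=1+O(\ep)$. By
Eq.~(\ref{calc}) and Lemma~\ref{far}, the difference $f_{\rm in}-f_{\rm out}$ is
$O(E^2/r)$ and its gradient is $O(E^2/r^2)$. Take $r_0$ to be a large multiple
of $E$, and set
\[
f=\chi(r/r_0)f_{\rm in}+\big(1-\chi(r/r_0)\big)f_{\rm out}.
\]
For $r\ge r_0$, in the coordinates of Lemma~\ref{far}, the surface $t=f$ is a
graph of slope $O(\ep^2)$ in a metric $\eta+O(\ep)$. So it is spacelike once
$r_0/E$ exceeds a constant. Define the new coordinates by
\[
\bar t=t-f(x),\qquad
x=\big[1-\big(1-\chi(\bar r/r_0)\big)\,\omega(\bar x)\big]\bar x .
\]
The second map preserves rays, and along each ray $dr/d\bar r=1+O(E/r_0)$. It is
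therefore a diffeomorphism. This gives (a) and (b), and also (c) with
$L_0E=3r_0$, since Eq.~(\ref{gk}) follows from Eq.~(\ref{hb}) when $\ep$ is
small.

The boosted Kerr-Schild slice has four-momentum $E(1,v)$ \cite{CCI}. For fixed
$v$, our change of laboratory coordinates is a displacement $\xi$ with
$\partial^j\xi=O(r^{-j})$. At leading order it adds $2\partial_{(i}\xi_{j)}$ to
$g_{ij}$ and $\pm\partial_i\partial_j\xi_0$ to $K_{ij}$. The ADM integrands then
change by divergences of antisymmetric tensors, which have no flux through a
sphere. This proves (d).
\end{proof}

By (d), the factor $E$ in Eq.~(\ref{gk}) is optimal up to a constant.

\section{Setting Data for Many Holes}

Take holes $I=1,\dots,N$ with masses $M_I>0$, spin vectors $|a_I|\le M_I$,
velocities $|v_I|<1$ and distinct centers $x_I$. Let $(g^I,K^I)$ be the data of
Proposition~\ref{one}, centered at $x_I$. For a number $\Lambda$ put
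\[
\rho_I=\Lambda E_I,\qquad r_I=|x-x_I|,\qquad B_I=\{r_I<\rho_I\},\qquad
d_I=\max(r_I,\rho_I).
\]
We write a pair of symmetric tensors as $W=(h,K)$, where $g=\delta+h$, and we
put $F=(\partial h,K)$. With $\tau=2-3/p\in(1,2)$, define
\begin{equation}
\|f\|_I=\sup_{L\ge\rho_I}L^\tau\|f\|_{L^p(d_I\ge L)} .
\end{equation}
For $L=\rho_I$ the integral is over all of $\mathbb R^3$. This norm measures
$r_I^{-2}$ fall-off in the mean. Let $X_I$ be the Banach space of pairs $W$ on
$\mathbb R^3$ with $h\in L^6$ and $\|W\|_I:=\|F\|_I<\infty$.

\begin{theorem}\label{main}
There are constants $\Lambda_0$ and $c_0>0$, depending only on $k$ and $p$, such
that the following holds. If
\begin{equation}
\Lambda\ge\Lambda_0\quad\text{and}\quad\Lambda U_I\le c_0\ \text{ for all }I,
\label{hyp}
\end{equation}
then Eq.~(\ref{con}) has a smooth asymptotically flat solution $(g,K)$ on
$\mathbb R^3$ minus the $N$ excised regions, with these properties.
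\begin{itemize}
\item[(i)] In $B_I$ it equals $(g^I,K^I)$. In particular it has exactly the
boosted Kerr-Schild form out to the rest-frame radius $kM_I$.
\item[(ii)] Outside the balls,
\begin{equation}
(g-\delta,K)=\sum_I(g^I-\delta,K^I)+\sum_Iu_I,\qquad
\|u_I\|_I\lesssim\Lambda E_IU_I .
\label{ii}
\end{equation}
The correction to the metric is pointwise
$\lesssim\Lambda\sum_IE_IU_I/r_I$.
\item[(iii)] The ADM four-momentum $P$ satisfies
\begin{equation}
\Big|P-\sum_IE_I(1,v_I)\Big|\lesssim\sum_{I\ne J}\frac{E_IE_J}{r_{IJ}} .
\label{iii}
\end{equation}
\end{itemize}
\end{theorem}

Taking $\Lambda=\Lambda_0$ gives the criterion stated in the Introduction.
Larger $\Lambda$ gives larger Kerr regions: for two holes of equal energy their
radius can be $c_0r_{12}$. Asymptotic flatness means that
$\partial^jh=O(r^{-1-j})$ and $\partial^jK=O(r^{-2-j})$ for all $j$, with
constants which may depend on the configuration.

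The rest of this section is the proof. We assume $\Lambda_0\ge4L_0$ and
$c_0\le1/100$. Then Eq.~(\ref{hyp}) gives $\rho_I,\rho_J\le r_{IJ}/100$, so the
doubled balls $2B_I$ are disjoint. The constants in $\lesssim$ will not depend
on $\Lambda$ or $c_0$.

\subsection{The flat-space equations}

The constraints are linear in $\partial^2h$ and $\partial K$, with coefficients
depending on $h$. Moving one derivative outside those coefficients, we write
their left side as $\Phi(W)=\cL W+\cN(W)$, where
\begin{align}
\cL W&=\big(\partial_i\partial_jh_{ij}-\Delta h_{jj},\
\partial_jK_{ij}-\partial_iK_{jj}\big),\\
\cN(W)&=\partial_i\big[\mathcal A^i(h)(h,F)\big]+\mathcal B(h)(F,F).
\label{N}
\end{align}
Here $\mathcal A^i$ and $\mathcal B$ are bilinear forms which depend smoothly on
$h$ for $|h|\le1/2$. In this form $\Phi(W)$ is a distribution whenever
$F\in L^p_{\rm loc}$ and $|h|\le1/2$.

H\"older's inequality on dyadic shells gives, for $L\ge\rho_I$ and fixed $m$,
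\begin{equation}
\|f\|_{L^m(d_I\ge L)}\lesssim L^{3/m-2}\|f\|_I\quad(\tfrac32<m\le p),\qquad
\|f\|_{L^m(r_I\le L)}\lesssim L^{3/m-2}\|f\|_I\quad(1\le m<\tfrac32).
\label{hold}
\end{equation}
By Morrey's inequality, the oscillation of $h$ on $\{L\le d_I\le2L\}$ is
$\lesssim\|W\|_I/L$. Summing over shells and using $h\in L^6$, we get
\begin{equation}
|h|\lesssim\|W\|_I/d_I .
\label{sup}
\end{equation}
For undifferentiated sources we use the norm
\[
[f]_I=\|f\|_{L^1}+\sup_{L\ge\rho_I}L^\tau\|f\|_{L^{p_*}(d_I\ge L)},\qquad
\frac1{p_*}=\frac1p+\frac13 .
\]

As in the conformal method, we solve for a scalar and a vector. If
\begin{equation}
h_{ij}=4\phi\,\delta_{ij},\qquad
K_{ij}=\partial_iw_j+\partial_jw_i-\tfrac12\delta_{ij}\partial_mw_m,
\end{equation}
then $\cL W=(-8\Delta\phi,\Delta w)$. Solving these four Poisson equations with
the Newtonian kernel defines an operator $\cG$ with $\cL\cG Q=Q$.

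\begin{lemma}\label{green}
If $Q=\partial_iQ^i+Q^0$, then $\cG Q\in X_I$ and
$\|\cG Q\|_I\lesssim\sum_i\|Q^i\|_I+[Q^0]_I$.
\end{lemma}

\begin{proof}
The components of $F$ are constant combinations of
$\partial\partial\Delta^{-1}Q^i$ and $\partial\Delta^{-1}Q^0$. These two
operators are bounded from $L^p$ and from $L^{p_*}$, respectively, to $L^p$
\cite{Stein}. This settles the range $L\le4\rho_I$. For larger $L$, split $Q^i$
and $Q^0$ at $r_I=L/2$. The same bounds control the outer parts. At points with
$r_I\ge L$ the inner parts contribute
\[
\lesssim r_I^{-3}\|Q^i\|_{L^1(r_I\le L/2)}+r_I^{-2}\|Q^0\|_{L^1}
\lesssim r_I^{-2}\big(\|Q^i\|_I+[Q^0]_I\big),
\]
by Eq.~(\ref{hold}), and this has the required $L^p$ norm. Finally $h\in L^6$,
because $Q^i\in L^2$ and $Q^0\in L^{6/5}$.
\end{proof}

\subsection{Screening the holes}

Inside $B_I$ we must remove all fields other than that of hole $I$. We do this
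by cutting off potentials, as in the linear shielding of Beig and Chru\'sciel
\cite{BC}. Operators with similar support properties are constructed in
\cite{MOT,CapHu}.

\begin{lemma}\label{screen}
There is a pseudodifferential operator $S_I$ of order zero on pairs $Y=(h,K)$,
with kernel compactly supported in $2B_I\times2B_I$, such that $\cL S_IY=0$ for
every $Y$, and $S_IY=Y$ in $B_I$ whenever $\cL Y=0$ in $B_I$. Moreover
\begin{equation}
\|S_IY\|_I\lesssim\|Y\|_I,\qquad
\|S_IY\|_I\lesssim\frac{\rho_I}{r_{IJ}}\|Y\|_J\quad(J\ne I).
\label{S}
\end{equation}
\end{lemma}

\begin{proof}
By translation and scaling, let $B_I$ be the unit ball $B$. Fix
$\varphi\in C_c^\infty(B)$ with integral $1$, and let
\[
\mathcal RZ(x)=\chi(|x|)\int\varphi(z)\int_0^1 t\,Z\big(z+t(x-z)\big)\times(x-z)\,dt\,dz .
\]
Apart from the cutoff, this is the regularized Poincar\'e operator. Costabel and
McIntosh \cite[Sec.~3]{CM} prove that it is pseudodifferential of order $-1$,
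with symbol in $S^{-1}_{1,0}$. Its value at $x$ depends only on $Z$ in the
convex hull of $x$ and the support of $\varphi$. Their homotopy formula gives
$\curl\mathcal RZ=Z$ in $B$ for every distribution $Z$ with $\dv Z=0$ in $B$.
Thus $\mathcal E=\curl\mathcal R$ has order zero, its output is always
divergence free, and $\mathcal EZ=Z$ in $B$ for such $Z$. On matrices we let
these operators act on the second index.

In terms of $\bar h_{ij}=h_{ij}-\delta_{ij}h_{mm}$ and
$\pi_{ij}=K_{ij}-\delta_{ij}K_{mm}$, which determine $h$ and $K$, we have
$\cL Y=(\partial_i\partial_j\bar h_{ij},\partial_j\pi_{ij})$.

For the metric, put $Z_i=\partial_j\bar h_{ij}$ and
$\tilde h_{ij}=\bar h_{ij}-\epsilon_{ijm}(\mathcal RZ)_m$. Let $\bar h'$ be the
symmetric part of $\mathcal E\tilde h$. Then $\partial_i\partial_j\bar h'_{ij}=0$
everywhere. If $\dv Z=0$ in $B$, then $\partial_j\tilde h_{ij}=0$ in $B$, and so
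$\bar h'=\bar h$ there.

For the extrinsic curvature, associate to a matrix $A$ the matrix
$A^*_{mi}=A_{im}-\delta_{im}A_{jj}$. This correspondence is invertible, and
\[
\epsilon_{mij}(\curl A)_{ij}=-\partial_iA^*_{mi}.
\]
So $\curl A$ is symmetric exactly when $A^*$ is divergence free. Put
$A=\mathcal R\pi$, define $A'$ by $(A')^*=\mathcal EA^*$, and let
$\pi'=\curl A'$. Then $\pi'$ is symmetric and divergence free everywhere. If
$\partial_j\pi_{ij}=0$ in $B$, then in $B$ the matrix $\curl A=\pi$ is
symmetric. Hence $A'=A$ and $\pi'=\pi$ there.

Let $S_IY$ be the pair determined by $(\bar h',\pi')$. Operators of order zero
are bounded on $W^{1,p}$ and on $L^p$. Restoring the scale, we find
\begin{equation}
\|S_IY\|_I\lesssim\rho_I\sup_{2B_I}|h|+\rho_I^\tau\|F\|_{L^p(2B_I)} .
\label{Sloc}
\end{equation}
Equation (\ref{S}) follows from this and Eq.~(\ref{sup}), since
$d_J\ge r_{IJ}/2$ on $2B_I$ and $\tau>1$.
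\end{proof}

\subsection{The interaction terms}

Cut off each hole near its center, setting
\[
V_I=\big(1-\chi(4r_I/\rho_I)\big)\,(g^I-\delta,K^I).
\]
Then $\Phi(V_I)=0$ for $r_I\ge\rho_I/2$, and Eq.~(\ref{gk}) gives
\begin{equation}
\|V_I\|_I\lesssim E_I .
\label{V}
\end{equation}
The velocities and spins enter the estimates only through Eq.~(\ref{V}).

We use one unknown for each hole. For $u=(u_1,\dots,u_N)$ with $u_I\in X_I$, let
$\|u\|=\max_I\|u_I\|_I/E_I$, and let $\cK$ be the ball $\|u\|\le1$. Put
$W_I=V_I+u_I$, with associated fields $h_I$ and $F_I$, and put $W=\sum_IW_I$. If
$x_I$ is the center nearest to a point, then $r_J\ge r_{IJ}/2$ at that point. So
for $u\in\cK$,
\begin{equation}
\sum_J|h_J|\lesssim\sum_J\frac{E_J}{d_J}\le\frac1\Lambda+2\max_IU_I
\le\frac2\Lambda .
\label{small}
\end{equation}
We take $\Lambda_0$ large enough that $\sum_J|h_J|\le1/4$.

\begin{lemma}\label{split}
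For $u\in\cK$ one can write $\cN(W)-\sum_I\cN(V_I)=\sum_IQ_I(u)$, with
$Q_I=\partial_iQ_I^i+Q_I^0$, so that
\begin{equation}
\sum_i\|Q_I^i\|_I+[Q_I^0]_I\lesssim E_IU_I+\Lambda^{-1}\|u_I\|_I .
\label{Q}
\end{equation}
For $u,u'\in\cK$, the same norm of $Q_I(u)-Q_I(u')$ is
$\lesssim\Lambda^{-1}E_I\|u-u'\|$.
\end{lemma}

\begin{proof}
Let $1_{IJ}$ be the indicator function of $\{r_J\ge r_{IJ}/4\}$. For arbitrary
$W_I\in X_I$, $W_J\in X_J$ and functions $f,f'$, we claim that
\begin{align}
|1_{IJ}h_J|&\lesssim\|W_J\|_J/r_{IJ},\label{e1}\\
\|1_{IJ}h_IF_J\|_I&\lesssim\|W_I\|_I\|W_J\|_J/r_{IJ},\label{e2}\\
[1_{IJ}fF_J]_I&\lesssim\|f\|_I\|W_J\|_J/r_{IJ},\label{e3}\\
[ff']_I&\lesssim\|f\|_I\|f'\|_I/\rho_I.\label{e4}
\end{align}
The first follows from Eq.~(\ref{sup}). For the second, on the set where
$d_I\ge L$ and $1_{IJ}=1$ we have $|h_I|\lesssim\|W_I\|_I/L$ and
$r_J\gtrsim\max(L,r_{IJ})$. It remains to note that
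$L^{\tau-1}\max(L,r_{IJ})^{-\tau}\le1/r_{IJ}$.

For the $L^{p_*}$ part of Eq.~(\ref{e3}), use H\"older's inequality with
$\|1_{IJ}F_J\|_{L^3}\lesssim\|W_J\|_J/r_{IJ}$. For the $L^1$ part, place $f$ in
$L^{p/(p-1)}$ and $1_{IJ}F_J$ in $L^p$ on $r_I\le r_{IJ}$, and place both in
$L^2$ on $r_I\ge r_{IJ}$. Since $p/(p-1)<3/2$, Eq.~(\ref{hold}) gives the factor
$1/r_{IJ}$ in both regions. Equation (\ref{e4}) follows in the same way from the
pairings $L^p\times L^3$ and $L^2\times L^2$.

We assign $\cN(W_I)-\cN(V_I)$ to $Q_I$. By Eqs.~(\ref{N}), (\ref{sup}) and
(\ref{e4}), its norm is $\lesssim\|u_I\|_IE_I/\rho_I=\|u_I\|_I/\Lambda$.

What remains is $\cN(W)-\sum_I\cN(W_I)$. Expand the bilinear forms. In the
diagonal terms use
\[
\mathcal B(h)-\mathcal B(h_I)=\sum_{J\ne I}
\Big(\int_0^1\mathcal B'\big(h_I+t(h-h_I)\big)\,dt\Big)h_J,
\]
and likewise for $\mathcal A^i$. The result is a sum, over ordered pairs
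$I\ne J$, of terms
\begin{equation}
\partial(c\,h_JF_I),\qquad c\,F_IF_J,\qquad c\,h_JF_IF_I,
\label{mono}
\end{equation}
where each $c$ is a smooth function of $(h,h_I)$. The functions
\[
\theta_{IJ}=\tfrac12\big[1+\chi(4r_I/r_{IJ})-\chi(4r_J/r_{IJ})\big]
\]
satisfy $\theta_{IJ}+\theta_{JI}=1$ and $0\le\theta_{IJ}\le1_{IJ}$. Write
$c=\theta_{IJ}c+\theta_{JI}c$ in each term. Assign the first part to $Q_I$ and
the second to $Q_J$.

Each of the six parts has norm $\lesssim E_IE_J/r_{IJ}$ at the hole to which it
is assigned. For the first term in Eq.~(\ref{mono}), use Eq.~(\ref{e1}) at $I$,
and Eq.~(\ref{e2}) with the labels exchanged at $J$. For the second, use
Eq.~(\ref{e3}) at both. For the third, Eqs.~(\ref{e1}) and (\ref{e4}) give
$E_JE_I^2/(r_{IJ}\rho_I)$ at $I$. At $J$, apply Eq.~(\ref{e2}) to
$f=1_{JI}h_JF_I$ and then Eq.~(\ref{e3}) to $1_{JI}fF_I$, which gives
$E_JE_I^2/r_{IJ}^2$. Summing over the partners of hole $I$ proves
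Eq.~(\ref{Q}).

For differences we change one factor at a time. By the argument for
Eq.~(\ref{small}), the coefficients $c$ change by $\lesssim\|u-u'\|$ in the
supremum norm. The same estimates then give
$E_I(U_I+\Lambda^{-1})\|u-u'\|$, and $U_I\le\Lambda^{-1}$.
\end{proof}

\subsection{Solution of the constraints}

Define a map $\cM$ on $\cK$ by
\begin{equation}
Z_I=-\cG Q_I(u),\qquad Y_I=\sum_{J\ne I}V_J+\sum_JZ_J,\qquad
\cM(u)_I=Z_I-S_IY_I .
\label{map}
\end{equation}
Lemmas~\ref{green} and \ref{split} give $\|Z_J\|_J\lesssim E_J$. By
Eq.~(\ref{S}), the terms with $J\ne I$ then contribute $\lesssim\rho_IU_I$ to
$\|S_IY_I\|_I$. Hence
\begin{equation}
\|\cM(u)_I\|_I\lesssim\Lambda E_IU_I+\Lambda^{-1}\|u_I\|_I,\qquad
\|\cM(u)-\cM(u')\|\lesssim\Lambda^{-1}\|u-u'\| .
\label{contr}
\end{equation}
For $\Lambda_0$ large and $c_0$ small, $\cM$ maps $\cK$ into $\frac12\cK$ with
Lipschitz constant at most $\frac12$. It has a unique fixed point $u$. Absorbing
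the last term of the first inequality gives
$\|u_I\|_I\lesssim\Lambda E_IU_I$.

Let $\cK_0\subset\cK$ be the closed subset on which $W=V_I$ in $B_I$ for every
$I$. It is not empty: it contains the element with components
$-\chi(r_I/\rho_I)\sum_{J\ne I}V_J$, whose norms are
$\lesssim\rho_IU_I\le c_0E_I$. For an element of $\cK_0$ we have, in $B_I$,
\[
\cL Y_I=\sum_{J\ne I}\Phi(V_J)+\cN(V_I)-\cN(W)=0 .
\]
So $S_IY_I=Y_I$ there. The other terms $S_JY_J$ vanish in $B_I$, and the new
total field in $B_I$ is $V_I+Y_I-S_IY_I=V_I$. Thus $\cM$ preserves $\cK_0$, and
the fixed point lies in it.

Since $\cL S_I=0$, the fixed point has $\cL u_I=-Q_I(u)$. Summing over $I$ gives
\begin{equation}
\Phi(W)=\sum_I\Phi(V_I),
\label{solved}
\end{equation}
which vanishes outside the balls $r_I<\rho_I/2$. Define $(g-\delta,K)=W$ outside
these balls, and $(g,K)=(g^I,K^I)$ in $B_I$. The definitions agree on the
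overlaps. This is a solution of the constraints with properties (i) and (ii).
The pointwise bound follows from Eq.~(\ref{sup}).

\subsection{Smoothness and total momentum}

Higher derivatives of $V_I$ are not small, so we cannot repeat the contraction
in stronger norms. We use instead a device of Angenent \cite{Angenent}. Fix the
configuration, so that the norms $\|\cdot\|_I$ are all equivalent. Let $\psi$ be
a similarity of $\mathbb R^3$, that is, a composition of a translation, a
rotation and a dilation. Let it act on components by composition. Define
$\cM_\psi$ by Eq.~(\ref{map}), with $V_I$ and $\theta_{IJ}$ composed with $\psi$
and all linear operators conjugated by $\psi$. Then
$\cM_\psi(u\circ\psi)=\cM(u)\circ\psi$.

Every ingredient of $\cM_\psi$ depends smoothly on $\psi$ near the identity.
For $V_I\circ\psi\in X_I$ this follows from the last assertion of
Lemma~\ref{far}, and for $\theta_{IJ}\circ\psi\in L^\infty$ it is clear.
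Conjugation changes $\partial_i$ and $\Delta^{-1}$ only by constant matrices and
factors. It changes the symbol of $S_I$ smoothly within $S^0_{1,0}$. The
remaining operations are bounded multilinear maps and smooth functions of
bounded continuous fields. So $\cM_\psi(u)$ is jointly smooth, with derivatives
bounded on $\cK$.

For $\psi$ close to the identity, $\cM_\psi$ is therefore a contraction of $\cK$
into its interior. By the implicit function theorem its fixed point is a smooth
function of $\psi$. For such $\psi$ we also have $d_I\circ\psi\ge d_I/2$, and so
$\|u\circ\psi\|\lesssim\|u\|\lesssim c_0$. With $c_0$ small, $u\circ\psi$ lies
in $\cK$, and must be that fixed point.

Differentiating in $\psi$, we see that $u_I$ stays in $X_I$ under any product of
generators of translations, rotations and dilations. Translations give
smoothness, by Sobolev embedding. The fields $r\partial_i$ are combinations of
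rotations and the dilation, with coefficients smooth in $n$. Sobolev embedding
on dyadic shells then gives the fall-off of all derivatives.

The ADM four-momentum consists, up to constant factors, of the fluxes at
infinity whose divergences make up $\cL W$. It is linear in $W$, and $V_I$
contributes $E_I(1,v_I)$. We have $\cL u_I=-\partial_iQ^i_I-Q^0_I$ with
$Q^i_I=O(r^{-3})$. By Eqs.~(\ref{Q}) and (\ref{ii}), the contribution of $u_I$
is $\lesssim\|Q_I^0\|_{L^1}\lesssim E_IU_I$. This gives Eq.~(\ref{iii}) and
completes the proof of Theorem~\ref{main}.

\section{The Light-Speed Limit}

Condition (\ref{hyp}) involves only energies and positions. We can therefore let
$\gamma\to\infty$ without moving the holes apart.

\begin{theorem}\label{limit}
Fix $x_I$, $E_I$, $a_I/M_I$ and $\Lambda$ satisfying Eq.~(\ref{hyp}). Let some
of the velocities tend to unit vectors, and keep the others fixed. Then, in the
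region where $r_I>\rho_I/2$ for all $I$, the data of Theorem~\ref{main} converge
in $W^{1,p}_{\rm loc}\times L^p_{\rm loc}$ to a distributional solution of the
constraints which satisfies Eq.~(\ref{ii}). For each hole with $|v_I|\to1$, the
limit in $\rho_I/2<r_I<\rho_I$ is a slice of the Aichelburg-Sexl wave of energy
$E_I$.
\end{theorem}

\begin{proof}
Consider one hole, with $v\to v_\infty$ and $|v_\infty|=1$. The proof of
Lemma~\ref{far} expresses $\bh/\ep$ and $r\,\partial\bh/\ep$ as polynomials in
members of $\cC$ and in integrals $r^{-1}\int_0^y\cC\,dy'$. These are uniformly
bounded functions of $(n,\ep)$. For $y\ne0$,
\[
(q,\lambda,\sigma)\to(\operatorname{sgn}y,\,0,\,|y|/r).
\]
So these functions converge uniformly on $|n\cdot v_\infty|\ge\delta_0$, for each
$\delta_0>0$. The remaining directions fill a solid angle $O(\delta_0)$, and
contribute $O(\delta_0^{1/p})E$ to the norm. Hence $V_I$ converges in $X_I$.

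The estimates of Section V show that $\cM(u)$ is a Lipschitz function of
$(V_1,\dots,V_N)$, uniformly on $\cK$. Since the contraction constant is at most
$\frac12$, the fixed points converge as well. Equation (\ref{N}) then allows us
to pass to the limit in Eq.~(\ref{solved}).

It remains to identify the single-hole limit. There $\Omega=1-2E|y|/r^2$, and
the spin term of Eq.~(\ref{lab}) disappears because $\lambda\to0$. For $y>0$,
both $E\,dG_0$ and the second term of Eq.~(\ref{lab}) tend to zero. For $y<0$
they tend, after the substitution, to $4E\,d\ln(|y|/r)$ and
$-8E\,d(\Omega y)\,d\ln(\Omega|y|)$. Put $x'=\Omega x$ and $y'=\Omega y$. On
each side of the plane the limit is then
\begin{equation}
\bg=2\,dt'\,dy'+|dx'|^2,\qquad
t'=\begin{cases}t+f_2,&y>0,\\ t+f_2-4E\ln(\Omega r/E),&y<0.\end{cases}
\end{equation}
The limit is Lipschitz by Eq.~(\ref{hb}), and on $y=0$ we have $x'=x$ and
$f_2=0$. It thus consists of two flat regions joined along a null plane, with
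the advanced coordinate $2t'+y'$ shifted by $-8E\ln(r/E)$. This is the
cut-and-paste description of the Aichelburg-Sexl wave \cite{Penrose}.
\end{proof}

The curvature of this wave contains a delta function. So Eq.~(\ref{hb}) cannot
be extended to second derivatives.

\section{Lapse and Shift for the Moving Holes}

Proposition~\ref{one} also supplies a gauge. In the laboratory coordinates
$(t,x+v_It)$, the metric of hole $I$ moves rigidly with velocity $v_I$. Let
$\alpha^I$ and $\beta^I$ be its lapse and shift. By Eq.~(\ref{hb}),
$|\alpha^I-1|+|\beta^I|\lesssim E_I/r_I$ for $r_I\ge L_0E_I$. In contrast, the
Kerr-Schild lapse of a non-spinning hole is $(1+2\gamma E/r)^{-1/2}$ on the
plane $y=0$, and collapses there as $\gamma\to\infty$.

On the initial slice, set
\begin{equation}
\alpha=1+\sum_I\chi(r_I/\rho_I)\,(\alpha^I-1),\qquad
\beta=\sum_I\chi(r_I/\rho_I)\,\beta^I .
\end{equation}
The supports are disjoint, so $\alpha>0$. Outside the balls,
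$|\alpha-1|+|\beta|\lesssim1/\Lambda$. In $B_I$ the data, lapse and shift are
all those of a single hole, and the evolution equations give
\begin{equation}
(\partial_t+v_I\cdot\partial)g_{ij}=0,\qquad
(\partial_t+v_I\cdot\partial)K_{ij}=0
\end{equation}
at the initial time. The single-hole coordinates can be kept throughout the
domain of dependence of $B_I$. Within it the Kerr horizon translates without
changing its coordinate shape. This is the behavior which the gauge conditions
of \cite{MHS} aim at for non-spinning holes.

\section{Discussion}

Superposed Kerr-Schild fields stop being small perturbations of one another at
separations of order $\gamma E$. We have shown that this scale comes from the
coordinates. After the angle-dependent translation (\ref{sub}), the field of a
hole is weak beyond a fixed multiple of $E$ at every speed, and the one
derivative which stays bounded is enough to solve the constraints. The scale $E$
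is the one to be expected physically, since light-speed particles which meet at
an impact parameter below a fixed multiple of their energy form a common trapped
surface \cite{EG}.

Several questions remain. Theorem~\ref{main} concerns a modified scheme, and
does not decide whether the original boundary value problem of \cite{MHS} is
solvable at large boost. We have not computed $\Lambda_0$ and $c_0$, or tested
the iteration (\ref{map}) numerically. The Kerr horizons are marginally trapped
surfaces of our data, with known positions and areas, but we have not proved
that they are outermost; see \cite{ChM} for results of that kind in other
settings. Finally, an exact Kerr region carries no tidal distortion, so the data
are not expected to be free of spurious radiation. Equation (\ref{iii}) does
show that the interaction and the screening together change the total energy by
at most a constant times the Newtonian interaction energy, at every boost.

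\end{document}
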